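\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\qmon}{\Delta^{(q)}}
\newcommand{\supp}{\operatorname{supp}}

\title{\sc The exact range of interpolatory pointwise estimates for monotone, convex and $3$-monotone polynomial approximation\thanks{{\it AMS classification:} 41A29, 41A10, 41A25. {\it Keywords and phrases:} Shape preserving approximation, interpolatory estimates, moduli of smoothness, duality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
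We find all orders of moduli of smoothness for which interpolatory pointwise estimates hold in monotone, convex and $3$-monotone polynomial approximation, when the degree is large enough depending on the function. For convex functions one consequence is the following, where $\varphi(x):=\sqrt{1-x^2}$.
\begin{quote}
Every convex $f\in C^r[-1,1]$ admits, for all large $n$, convex polynomials $P_n$ of degree $\le n$ with
\[
|f(x)-P_n(x)|\le c(k,r)\,(\varphi(x)/n)^r\,\w_k(f^{(r)},\varphi(x)/n),\quad x\in[-1,1],
\]
if and only if $k\le\max\{2,r\}$.
\end{quote}
Previously this was known for $k\le2$. The range is the same for monotone functions, which solves a problem of Kopotun, Leviatan and Shevchuk. For every $k$ we obtain the exact order of approximation at the endpoints. We also prove the pointwise $\w_4$ estimate and Jackson estimates of every order for $3$-monotone approximation.
\end{abstract}

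\section{Introduction and main results}

Let $I:=[-1,1]$ and $C^r:=C^r(I)$. We write $\|\cdot\|$ for the uniform norm on $I$, $\w_k(f,t)$ for the $k$th modulus of smoothness on $I$, and $\Pi_n$ for the algebraic polynomials of degree at most $n$. The class $\qmon$ of $q$-monotone functions consists of those $f\in C(I)$ whose $q$th differences are nonnegative. Thus $q=1$ and $q=2$ give the nondecreasing and the convex functions. Put
\[
\varphi(x):=\sqrt{1-x^2},\quad \rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2},\quad S_n:=\{x: 1-n^{-2}\le|x|\le1\}.
\]

We study three estimates for $f\in C^r$ and $P_n\in\Pi_n$. The first is the classical one of Timan, Dzyadyk, Freud and Brudnyi,
\begin{equation}\label{cl}
|f(x)-P_n(x)|\le c\,\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\quad x\in I.
\end{equation}
The second is its refinement near the endpoints,
\begin{equation}\label{end}
|f(x)-P_n(x)|\le c\,\varphi^{2r}(x)\,\w_k\big(f^{(r)},\varphi^{2/k}(x)n^{-2+2/k}\big),\quad x\in S_n.
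\end{equation}
The third is the Telyakovskii--Gopengauz estimate,
\begin{equation}\label{tg}
|f(x)-P_n(x)|\le c\,(\varphi(x)/n)^r\,\w_k(f^{(r)},\varphi(x)/n),\quad x\in I.
\end{equation}
Without shape constraints, \eqref{tg} holds exactly when $k\le r+2$ (see \cite{GLSW,KLSH}). For the other two estimates we have the following.

\begin{theorem}[\mbox{\cite[Corollary 2-3.4]{K}; \cite[Lemma 1.4, Theorem 1.3]{KLSH}}]\label{known}
Let $r\in\N_0$, $k\in\N$ and $f\in C^r$.

{\rm(a)} For $n\ge\max\{k+r-1,2r+1\}$ there is $P_n\in\Pi_n$ satisfying \eqref{cl} with $c=c(k,r)$ and
\begin{equation}\label{herm}
P_n^{(j)}(\pm1)=f^{(j)}(\pm1),\quad 0\le j\le r.
\end{equation}

{\rm(b)} If $P_n\in\Pi_n$ satisfies \eqref{cl} with $c=\kappa\ge1$, then on $I$
\begin{gather*}
|f^{(\nu)}-P_n^{(\nu)}|\le c(k,r)\kappa\,\rho_n^{r-\nu}\w_k(f^{(r)},\rho_n),\quad 0\le\nu\le r,\\
|P_n^{(k+r)}|\le c(k,r)\kappa\,\rho_n^{-k}\w_k(f^{(r)},\rho_n).
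\end{gather*}

{\rm(c)} If this $P_n$ also satisfies \eqref{herm}, then \eqref{end} holds with the constant $c(k,r)\kappa$. It also holds with $k$ replaced by any $\ell$, $1\le\ell\le k$.
\end{theorem}

We call an estimate \emph{valid for $(q,r,k)$} if there is $c=c(k,r)$ such that, for every $f\in C^r\cap\qmon$ and all $n\ge\NN(f,k,r)$, it is satisfied by some $P_n\in\Pi_n\cap\qmon$.

For $q=1,2$, it is classical that \eqref{cl} is valid if $r\ge q$ or $r+k\le q+1$ (see the survey \cite{KLPS}). For $q\le3$ it is invalid in the remaining cases \cite{LS,Yu}. For $r\ge1$ and $k\le2$, all three estimates were proved by Kopotun, Leviatan and Shevchuk \cite{KLSmon} for $q=1$, and by Kopotun, Leviatan, Petrova and Shevchuk \cite[Theorem 1.2]{KLPeS} for $q=2$. In these results $\NN$ has to depend on $f$ \cite{KLSmon,KLSspl}. Open Problem 1.5 in \cite{KLSmon} asks for all pairs $(r,k)$, $k\ge3$, for which \eqref{tg} is valid in the monotone case.

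Less is known for $q=3$. Bondarenko, Leviatan and Prymak \cite{BLP} proved \eqref{cl} for $(r,k)=(0,3)$. Dzyubenko \cite{Dz} obtained an $\w_4$ estimate for splines, but \eqref{cl} for $(q,r,k)=(3,0,4)$ is listed as open in \cite{KLPeS}. Bondarenko and Gilewicz \cite{BG} showed that, for $r\ge5$, \eqref{cl} cannot hold with $\NN$ independent of $f$.

For $r\ge q$, call an endpoint $e=\pm1$ \emph{flat} if $f^{(i)}(e)=0$ for all $q\le i\le r$. Our main result covers every $k$.

\begin{theorem}\label{main}
Let $q\in\{1,2,3\}$, $r\in\N_0$ and $k\in\N$, and suppose that $r\ge q$ or $r+k\le q+1$. There is $c=c(k,r)$ with the following property. For each $f\in C^r\cap\qmon$ and each $n\ge\NN(f,k,r)$, some $P_n\in\Pi_n\cap\qmon$ satisfies \eqref{cl} and
\begin{equation}\label{new}
|f(x)-P_n(x)|\le c\,\varphi^{2r}(x)\,\w_k(f^{(r)},n^{-2}),\quad x\in S_n.
\end{equation}
If $k\le2$, or $r<q$, or neither endpoint is flat, then $P_n$ also satisfies \eqref{herm} and \eqref{end}. If $r\le q-2$, then $\NN$ does not depend on $f$.
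\end{theorem}

In view of Theorem~\ref{known}(c), the case $q=k=2$ contains the main theorem of \cite{KLPeS}. The next theorem shows that, for $k\ge3$, the order in \eqref{new} is exact at a flat endpoint. Part (a) is essentially known \cite{LS,Yu}, and is included because the same example gives it.

\begin{theorem}\label{neg}
Let $r\in\N_0$ and $k\ge3$. There are $f\in C^r\cap\bigcap_{q=1}^{r+1}\qmon$ and $n_j\to\infty$ with the following property. Let $\kappa\ge1$ and $j\ge j_0(\kappa,k,r)$, and let $P\in\Pi_{n_j}$ satisfy \eqref{cl} with $n=n_j$ and $c=\kappa$. Then:

{\rm(a)} $P\notin\Delta^{(r+1)}$.

{\rm(b)} If $P\in\qmon$ for some $1\le q\le r$, then $\lim_{x\to-1}|f(x)-P(x)|/\varphi^{2r}(x)$ is positive (possibly infinite) and is at least $c(k,r)\,\w_k(f^{(r)},n_j^{-2})$.

{\rm(c)} If $P$ is as in {\rm(b)} and $k>r$, then $P$ does not satisfy \eqref{tg} with $n=n_j$, whatever the constant.
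\end{theorem}

\begin{corollary}\label{table}
Let $q\in\{1,2,3\}$, $r\in\N_0$ and $k\in\N$.

{\rm(i)} Estimate \eqref{cl} is valid if and only if $r\ge q$ or $r+k\le q+1$.

{\rm(ii)} Estimates \eqref{cl} and \eqref{end} are valid together if and only if $k\le2$ or $r+k\le q+1$.

{\rm(iii)} Estimate \eqref{tg} is valid if and only if $k\le\max\{2,r\}$ or $(q,r,k)=(3,1,3)$.

\noindent The invalid cases remain invalid if $c$ may depend on $f$.
\end{corollary}

For $q\ge4$, \eqref{tg} is valid if and only if $r+k\le2$, by results of Cao and Gonska and of Bondarenko and Prymak quoted in \cite[Section 1]{KLPeS}. The range of \eqref{tg} is therefore now known for all $q$. We do not consider \eqref{end} for $q\ge4$.

\begin{remark}\rm
Theorem~\ref{main} settles the case $(3,0,4)$, with $\NN$ independent of $f$. Independence also holds for $(q,r)=(3,1)$. This is an exception to the statement, made for all $q$ in the introduction of \cite{KLPeS}, that $\NN$ must depend on $f$ when $r\ge1$. Note that the cubic Hermite interpolant at $\pm1$ of a $3$-monotone function is itself $3$-monotone.
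\end{remark}

In the uniform norm, $\NN$ can be taken independent of $f$ for all $r\ge3$.

\begin{theorem}\label{unif}
If $r\ge3$, $k\in\N$, $f\in C^r\cap\Delta^{(3)}$ and $n\ge\NN(k,r)$, then some $P_n\in\Pi_n\cap\Delta^{(3)}$ satisfies $\|f-P_n\|\le c(k,r)\,n^{-r}\w_k(f^{(r)},1/n)$.
\end{theorem}

Instead of passing through shape preserving splines, we correct the polynomial of Theorem~\ref{known}(a) by the Hahn--Banach theorem. The proof is therefore not constructive. The multiplier in Section~\ref{mult} is a smooth form of DeVore's splitting of a derivative into a small and a large part \cite{D}. The example in Theorem~\ref{neg} is a lacunary sum of truncated parabolas, in the tradition of \cite{Sh,LS}. For positive approximation, a similar threshold between interpolating $r-1$ and $r$ derivatives at the endpoints was found by Dzyubenko and Kopotun \cite{DK}.

\section{Notations and some inequalities for $\rho_n$}

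Unless stated otherwise, $c$ denotes positive constants depending only on $k$ and $r$, the constants $C_i$ are fixed constants of this kind, and $\alpha\sim\beta$ means $c^{-1}\beta\le\alpha\le c\beta$. Integrals are over $I$, and $n\ge4$. We use the following symbols, and usually drop the index $n$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|}\hline
$K$, $L$ & $K:=k+r$, \ $L:=6K+18$\\
$D_n(x,y)$ & $:=1+n|\arccos x-\arccos y|$\\
$J_x$ & $:=[x+\rho(x)/2,\,x+\rho(x)]$ for $x\le0$, and $:=-J_{-x}$ for $x>0$\\
$F_n(\cos t)$ & $:=\big(\sin(nt/2)/(n\sin(t/2))\big)^{2L+2}$\\
$Z_e$, $Z$ & $Z_e(x):=1-F_n(ex)$ for $e=\pm1$, \ $Z:=Z_1Z_{-1}$\\
$\J_nh(\cos t)$ & $:=\int_{-\pi}^{\pi}h(\cos(t+\tau))F_n(\cos\tau)\,d\tau\big/\int_{-\pi}^{\pi}F_n(\cos\tau)\,d\tau$\\ \hline
\end{tabular}
\end{center}

With $\tau:=|\arccos x-\arccos y|$, we have $|\varphi(x)-\varphi(y)|\le\tau$ and $c\tau(\varphi(y)+\tau)\le|x-y|\le\tau(\varphi(y)+\tau)$. These give
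\begin{align}
&D(x,z)\le D(x,y)D(y,z),\qquad \rho(x)\le D(x,y)\rho(y),\label{d1}\\
&|x-y|\le D^2(x,y)\rho(y),\qquad D(x,y)\le c\,(1+|x-y|/\rho(y)),\label{d2}\\
&\textstyle\int D^{-\ell}(x,y)\,dx\le c\rho(y),\quad \ell\ge3.\label{d3}
\end{align}
Also, $\varphi\ge cn\rho(x)\ge c/n$ on $J_x$. The standard estimates for the Fej\'er kernel give
\begin{equation}\label{Z}
0\le F_n(x)\le \min\{1,cD^{-2L-2}(x,1)\},\qquad Z_e(x)\sim\min\{1,n^2(1-ex)\},
\end{equation}
and $\int_{-\pi}^\pi F_n(\cos t)\,dt\sim1/n$.

A continuous function $h\ge0$ is called \emph{$\ell$-regular} if $h(x)\le cD^\ell(x,y)h(y)$ for all $x,y\in I$. Exponents add under multiplication, and the reciprocal of a positive $\ell$-regular function is $\ell$-regular. By \eqref{d2}, a regular function satisfies $h(x)\sim h(y)$ when $|x-y|\le c\rho(y)$. In particular, $\rho(y)\sim n^{-2}$ if $1-|y|\le\rho(y)$.

\section{Auxiliary results on unconstrained approximation}\label{aux}

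\begin{lemma}\label{reg}
{\rm(a)} If $h$ is $2L$-regular, then $\J_nh\in\Pi_{cn}$ and $\J_nh\sim h$.

{\rm(b)} If $p\in\Pi_{cn}$, $|p|\le h$, and $h$ is $\ell$-regular, then $|p^{(i)}|\le c(\ell,i,k,r)\,h\rho^{-i}$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{Z}, since $h(\cos(t+\tau))/h(\cos t)$ lies between $c(1+n|\tau|)^{-2L}$ and $c(1+n|\tau|)^{2L}$.

For (b) we use Dzyadyk's inequality (see \cite[p.~386]{DS} or \cite[Section 2]{KLSH}): if $p\in\Pi_N$ and $|p(x)|\le(|x-y|+\rho_N(x))^\ell$ on $I$, then $|p'(y)|\le c(\ell)\rho_N^{\ell-1}(y)$. By \eqref{d1} and \eqref{d2}, $D(x,y)\rho(y)\le c(|x-y|+\rho(x))$. This gives the case $i=1$, and we iterate.
\end{proof}

From here to the end of Section~\ref{dual}, $f$ is a fixed function as in Theorem~\ref{main} or Theorem~\ref{unif}. We assume that $f\notin\Pi_{\max\{K,q\}-1}$, since otherwise $P_n=f$ will do. Then $\phi(t):=t^r\w_k(f^{(r)},t)$ is positive for $t>0$. The distributional derivative $g:=f^{(q)}$ is a nonzero nonnegative measure on $(-1,1)$.

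We prove both theorems at once, using a weight $\Phi$ and an interpolation order $m$.
\begin{itemize}
\item For Theorem~\ref{main}, $\Phi:=\phi(\rho)$. We put $m:=r$ if $k\le2$, or $r<q$, or neither endpoint is flat. Otherwise $m:=r-1$.
\item For Theorem~\ref{unif}, $q=3$, $\Phi:\equiv\phi(2/n)$ and $m:=0$.
\end{itemize}
Set
\[
a:=\max\{q-1-m,0\},\qquad s:=\max\{m+1-q,0\},\qquad \Psi:=\Phi\rho^{1-q}.
\]
At most one of $a$ and $s$ is nonzero. We have $a=0$ exactly when we are proving Theorem~\ref{main} with $r\ge q-1$. The phrase ``$n$ is large'' will mean $n\ge\NN(k,r)$ if $a\ge1$, and $n\ge\NN(f,k,r)$ if $a=0$.

The weight $\Phi$ is even, nonincreasing on $[0,1]$ and $K$-regular, and $\phi(\rho)\le\Phi$. Moreover,
\begin{equation}\label{hardy}
(1-t)^2\Phi(y)\le c(1-y)^2\Phi(t),\quad 0\le y\le t\le1,\quad\text{if } a\ge1.
\end{equation}
This is trivial for constant $\Phi$. Otherwise $K\le4$, and we use $\rho^2(y)/\rho^2(t)\le(1-y)/(1-t)$.

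Let $P$ be the polynomial from Theorem~\ref{known}(a), and put $E:=f-P$ and $G:=P^{(q)}$. By Theorem~\ref{known}(b) and Lemma~\ref{reg}(b),
\begin{equation}\label{P}
|E|\le c\Phi,\qquad |P^{(i)}|\le c\Phi\rho^{-i},\quad K\le i\le K+q+1.
\end{equation}

\begin{lemma}\label{lower}
If $n$ is large, then $G\ge-cZ^s\Phi\rho^{-q}$ on $I$.
\end{lemma}

\begin{proof}
Suppose that $r<q$, so that $s=0$ and $K\le q+1$. The $q$th difference of $f$ over $J_x$ is nonnegative. Hence $G(\xi)\ge-c\Phi(x)\rho^{-q}(x)$ for some $\xi\in J_x$. By \eqref{P}, $|G'|\le c\Phi\rho^{-q-1}$, and the claim follows.

If $r\ge q$, then $G\ge-|E^{(q)}|\ge-c\Phi\rho^{-q}$. It remains to treat $s\ge1$ and $x\in S_n$. Let $t:=1+x\le n^{-2}$; the other endpoint is similar. Theorem~\ref{known}(b) and \eqref{herm} give
\[
|E^{(q)}(x)|\le ct^{r-q}\w_k(f^{(r)},n^{-2}).
\]
This suffices if $m=r-1$, because then $s=r-q$.

Let $m=r$. If $-1$ is not flat, then Taylor's formula and $f^{(q)}\ge0$ give
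\begin{equation}\label{nonflat}
f^{(q)}(x)\ge c(f)(1+x)^{r-q}\quad\text{near }-1,\qquad c(f)>0.
\end{equation}
Hence $G(x)\ge0$ for large $n$.

If $-1$ is flat, then $k\le2$, and $G$ has a zero of order at least $s=r-q+1$ at $-1$. By \eqref{P}, $|G^{(s+1)}|=|P^{(r+2)}|\le c\Phi\rho^{-q-s-1}$. Therefore
\[
t^{-s}G(x)\ge n^{2s}G(-1+n^{-2})-c\Phi(x)\rho^{-q-s}(x)\ge-cn^{2s}\Phi(x)\rho^{-q}(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{parts}
We have $\int\varphi^{2a}\,dg<\infty$. If $h\in C^\infty(I)$ and $h=O(\varphi^{2a})$, then
\[
\int h\,dg=\int hG\,dx+(-1)^q\int h^{(q)}E\,dx.
\]
\end{lemma}

\begin{proof}
The identity holds for $h\chi_\delta$, where $\chi_\delta$ is a standard smooth cutoff that vanishes within distance $\delta$ of $\pm1$ and equals $1$ beyond distance $2\delta$. On the two transition intervals, $(h\chi_\delta)^{(q)}=O(\delta^{a-q})$ and $E=o(\delta^m)$. Their contribution to the last integral is $o(\delta^{a+m+1-q})=o(1)$. Let $\delta\to0$, first for $h=\varphi^{2a}$ using Fatou's lemma, and then for general $h$.
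\end{proof}

\section{A polynomial that truncates the $q$th derivative}\label{mult}

If $s\ge1$, let $W$ be the product of $Z_e^s$ over the endpoints $e$ that are not flat. If $s=0$, let $W:=1$. By \eqref{herm}, $WG$ is divisible by $(1-x^2)^s$. Put
\[
\sigma:=Z^aW,\qquad M(x):=\int D^{-L}(x,y)\sigma(y)\,dg(y).
\]
The function $M$ is positive and $L$-regular. The point of the next lemma is that $M+\Psi$ is regular with a much smaller exponent.

\begin{lemma}\label{growth}
If $n$ is large, then $M+\Psi$ is $(4K+4)$-regular.
\end{lemma}

\begin{proof}
Let $H:=\Psi+\sum_{i=0}^{K-1}\rho^{i+1}|G^{(i)}|$. Since $|G^{(K)}|\le c\Phi\rho^{-q-K}$, Taylor's formula with \eqref{d1} and \eqref{d2} shows that $H$ is $(4K+4)$-regular. We prove that $M+\Psi\sim H$.

Fix $x$ and let $T:=\sigma\,\J_n[D^{-L}(\cdot,x)]$. By Lemma~\ref{reg}, $T\sim\sigma D^{-L}(\cdot,x)$ and $|T^{(q)}|\le cD^{-L}(\cdot,x)\rho^{-q}$. Lemma~\ref{parts} and \eqref{d3} give
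\[
\Big|\int T\,dg-\int TG\Big|\le c\Psi(x).
\]
By Lemma~\ref{lower}, $|G|\le G+c\Phi\rho^{-q}$. Hence
\[
M(x)+\Psi(x)\sim\Psi(x)+\int \sigma(y)D^{-L}(x,y)|G(y)|\,dy.
\]
The right side is at most $cH(x)$, because $|G|\le H/\rho$.

On $J_x$ we have $\sigma D^{-L}(\cdot,x)\ge c$, and $G$ is within $c\Psi(x)/\rho(x)$ of its Taylor polynomial of degree $K-1$ at $x$. Equivalence of norms on $\Pi_{K-1}$ now shows that the right side is at least $cH(x)$.
\end{proof}

Let $A\ge1$ be a parameter, to be chosen later in terms of $k$ and $r$. The constants $c$ will not depend on $A$. Define
\[
\theta:=\frac{M}{M+A\Psi},\qquad w_0:=1-\theta,\qquad w:=W\J_nw_0,\qquad d\gamma:=Z^aw\,dg.
\]
Then $w\in\Pi_{cn}$ and $0\le w\le1$. By Lemma~\ref{growth}, $M+A\Psi$ is $(4K+4)$-regular. So $w_0$ is $(5K+6)$-regular and $\theta$ is $2L$-regular, uniformly in $A$. In particular, $d\gamma\sim w_0\sigma\,dg$.

\begin{lemma}\label{w}
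Let $n$ be large (depending also on $A$). Then
\begin{gather}
1-w\le c\theta,\qquad |w^{(i)}|\le c\theta\rho^{-i},\quad1\le i\le q,\label{w1}\\
\gamma\{y:D(x,y)\le b\}\le c(b,k,r)A\Psi(x),\quad x\in I,\ b\ge1.\label{w2}
\end{gather}
Moreover, for every $(K+8)$-regular function $U$,
\begin{equation}\label{w3}
\int U\theta\,\Phi\rho^{-q}\,dx\le\frac cA\int U\,d\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s\ge1$ and that the endpoint $e$ is not flat. By \eqref{nonflat},
\[
M(e)\ge c(f)n^{-2(r-q+1)},\quad\text{while}\quad \Psi(e)=n^{-2(r-q+1)}\w_k(f^{(r)},n^{-2}).
\]
Thus $\theta(e)\ge1/2$ for large $n$, and $F_n(ex)\le cD^{-2L}(x,e)\le c\theta(x)$. It follows that $1-W\le c\theta$. Hence $1-w\le1-W+\J_n\theta\le c\theta$, and Lemma~\ref{reg}(b) completes \eqref{w1}.

The left side of \eqref{w2} is at most $c(b,k,r)w_0(x)M(x)$, and $w_0M\le A\Psi$.

Finally, $\theta\Phi\rho^{-q}=w_0M/(A\rho)$, and $Uw_0/\rho$ is $(L-3)$-regular. Insert the definition of $M$, change the order of integration and use \eqref{d3}. This bounds the left side of \eqref{w3} by $cA^{-1}\int Uw_0\sigma\,dg$.
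\end{proof}

\section{Functions that act positively on polynomials}\label{pos}

A function $u\in C^\infty(I)$ is called \emph{$N$-positive} if $u=O(\varphi^{2a})$ and $\int uT\ge0$ for every $T\in\Pi_N$ that is nonnegative on $I$ and divisible by $(1-x^2)^s$. For such $u$ put
\begin{gather*}
\bar u:=\sum_{i=0}^{q-1}\rho^i|u^{(i)}|,\qquad v(y):=\rho^{q-1}(y)\int D^{-K-2}(x,y)|u^{(q)}(x)|\,dx,\\
U:=\bar u+v,\qquad \V:=\int\Phi|u^{(q)}|\,dx,\qquad \Gamma:=\int U\,d\gamma.
\end{gather*}
Our aim is to show that $\int uw\,dg$ is at least a fixed multiple of $\Gamma$, up to an error $O(\V)$.

Let $p_y$ be the Taylor polynomial of $u$ of degree $q-1$ at $y$. By \eqref{d2},
\begin{equation}\label{taylor}
|u^{(i)}(x)-p_y^{(i)}(x)|\le D^{K+6-2i}(x,y)\,\rho^{-i}(y)\,v(y),\quad0\le i<q.
\end{equation}
Hence $U$ is $(K+6)$-regular. Since $u$ has zeros of order $a\le q-1$ at $\pm1$, it follows that
\begin{equation}\label{uU}
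|u|\le cZ^aU.
\end{equation}

For fixed $x$ and $j\in\N$, the set $\{y:j\le D(x,y)<j+1\}$ consists of at most two intervals. By \eqref{w2}, the integral of $\rho^{q-1}\,d\gamma$ over it is at most $cAj^K\Phi(x)$. Summing over $j$ and changing the order of integration, we get
\begin{equation}\label{vV}
\int v\,d\gamma\le cA\V.
\end{equation}

Given $0<\e<1$, call $y\in(-1,1)$ \emph{bad} if
\[
v(y)<\e\bar u(y)\quad\text{and}\quad u(y)<\e Z^a(y)\bar u(y).
\]
Write $y^\pm:=y\pm\rho(y)$.

\begin{lemma}\label{types}
There are $\e$ and $C_1$, depending only on $k$ and $r$, such that if $N\ge C_1n$ and $u$ is $N$-positive, then each bad point $y$ is of one of the following types.

{\rm(I)} $q=3$, and $\bar u(y)\le2\rho^2(y)u''(x)$ for $x\in[y^-,y^+]\cap I$. Moreover, $u(y^\pm)>0$ and $\pm u'(y^\pm)>0$ whenever $y^\pm\in I$.

{\rm(II)} $q\ge2$, $a=0$, $1-|y|\le\rho(y)$ and $|u(y)|\le\bar u(y)/2$.
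\end{lemma}

\begin{proof}
In this proof the constants $c$ do not depend on $\e$. Let $n':=\lceil n/\e\rceil$ and $z\in I$. Let $T$ be the polynomial $(1-x^2)^s\J_{n'}[D_{n'}^{-L}(\cdot,z)]$, normalized by $\int T=1$. Its degree is at most $C_1n$, where $C_1=c/\e$.

We have $\varphi(x)\le n'\rho_{n'}(z)D_{n'}(x,z)$. Also $\varphi\ge cn'\rho_{n'}(z)$ on the interval $J_z$ formed with $n'$. Hence
\[
T(x)\le c\rho_{n'}^{-1}(z)D_{n'}^{2s-L}(x,z).
\]
By \eqref{d2}, $|x-z|\le\e D_{n'}^2(x,z)\rho_n(z)$, so \eqref{taylor} gives
\[
|u(x)-u(z)|\le cD_{n'}^{K+6}(x,z)\,(\e\bar u(z)+v(z)).
\]
Since $\int uT\ge0$ and $s\le K$, we obtain from \eqref{d3} that
\begin{equation}\label{almost}
u(z)\ge-c\,(\e\bar u(z)+v(z)),\quad z\in I.
\end{equation}

Now let $y$ be bad. By symmetry we may assume that $y\le0$. Put $\tau:=(1+y)/\rho(y)$ and
\[
\tilde u(t):=u(y+t\rho(y))/\bar u(y),\qquad -\min\{1,\tau\}\le t\le1.
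\]
Let $p(t)=c_0+c_1t+c_2t^2/2$ be the Taylor polynomial of $\tilde u$ of degree $q-1$ at $0$. Then $|c_0|+|c_1|+|c_2|=1$. By \eqref{taylor} and \eqref{almost},
\[
|\tilde u^{(i)}-p^{(i)}|\le c\e,\quad i<q,\qquad\text{and}\qquad \tilde u\ge-c\e.
\]
Since $c_0<\e$, we have $|c_0|\le c\e$. For small $\e$ this forces $q\ge2$. Evaluating at $t=\sqrt\e$ gives $c_1\ge-c\sqrt\e$.

If $\tau<\sqrt\e$ and $a=0$, then $y$ is of type (II). We claim that $c_1\le c\sqrt\e$ in all other cases. If $\tau\ge\sqrt\e$, evaluate at $t=-\sqrt\e$. If $\tau<\sqrt\e$ and $a\ge1$, then $\tilde u(-\tau)=0$ and $\tilde u(0)\le\e Z(y)\le c\e\tau$. So $\tilde u'\le c\e$ somewhere in $(-\tau,0)$, and the claim follows again.

Consequently $|c_2|\ge1-c\sqrt\e$, and evaluating at $t=1$ shows that $c_2>0$. Thus $q=3$, and $\tilde u$ is within $c\sqrt\e$ of $t^2/2$ in the $C^2$ norm. For small $\e$ this gives (I).
\end{proof}

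From now on $\e$ is fixed as in Lemma~\ref{types}, and $N\ge C_1n$. We denote by $\eta_n$ numbers that tend to $0$ and may depend on $f$, but not on $u$.

\begin{lemma}\label{room}
Let $a=0$, and let $J\subset(-1,1)$ be a fixed closed interval with $g(J)>0$. Then there is $\xi\in J$ such that
\[
\Phi(0)\sum_{i<q}|u^{(i)}(\xi)|\le\eta_n\Gamma,
\]
where $\eta_n$ may also depend on $J$.
\end{lemma}

\begin{proof}
Since $r\ge q-1$, the measure $g=df^{(q-1)}$ is finite and has no atoms. Hence $\|M\|\to0$. Also $\Psi=\rho^{r-q+1}\w_k(f^{(r)},\rho)\to0$ uniformly.

On $J$, for large $n$, we have $\sigma\ge c$, $w_0\ge\Psi/(M+\Psi)$ and $\Phi\ge c(J)\Phi(0)$. Moreover $\Psi\bar u\ge\Phi\sum_{i<q}|u^{(i)}|$. Therefore
\[
\Gamma\ge c\int_J\frac{\Psi\bar u}{M+\Psi}\,dg\ge\frac{c(J)g(J)}{\|M+\Psi\|}\,\Phi(0)\min_J\sum_{i<q}|u^{(i)}|.\qedhere
\]
\end{proof}

\begin{lemma}\label{gain}
If $n$ is large and $u$ is $N$-positive, then
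\[
\int uw\,dg\ge(\e-cA\eta_n)\Gamma-cA\V,
\]
where $\eta_n=0$ if $a\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of bad points. By \eqref{uU} and the definition of $\mathcal B$,
\[
u/Z^a\ge\e U-cv-cU\chi_{\mathcal B}\quad\text{on }(-1,1).
\]
In view of \eqref{vV}, it suffices to prove that $\int_{\mathcal B}U\,d\gamma\le cA(\V+\eta_n\Gamma)$.

Among the bad points of type (I) in $\supp g$, choose a maximal family $y_1<\dots<y_p$ with pairwise disjoint intervals $[y_j^-,y_j^+]$. Near each endpoint choose also one bad point of type (II) in $\supp g$, if there is any. Every bad point $x\in\supp g$ satisfies $D(x,y)\le c$ for some chosen point $y$. By \eqref{w2}, it remains to show that
\begin{equation}\label{sum}
\sum_{y\text{ chosen}}\Psi(y)\bar u(y)\le c(\V+\eta_n\Gamma).
\end{equation}

\medskip\noindent{\bf Points of type (I), except one.} Here $\Psi(y_j)\bar u(y_j)\le2\Phi(y_j)u''(y_j)$. Since $u'(y_j^+)>0>u'(y_{j+1}^-)$, the function $u''$ is negative somewhere in $(y_j,y_{j+1})$. Hence
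\[
\max\{u''(y_j),u''(y_{j+1})\}\le\int_{y_j}^{y_{j+1}}|u'''|.
\]
Let $y_*$ be a point of the family that is nearest to $0$. Then $\Phi\ge\Phi(y_j)$ between $y_j$ and $y_*$. For each $y_j\ne y_*$, use the interval from $y_j$ to its neighbor in the direction of $y_*$. These intervals do not overlap, so
\[
\sum_{y_j\ne y_*}\Phi(y_j)u''(y_j)\le\V.
\]

\medskip\noindent{\bf The remaining points if $a\ge1$.} Only $y:=y_*$ remains, and $u(\pm1)=0$. By symmetry assume that $y\ge0$.

Suppose that $y^+\le1$. Then $u(y^+)>0$, so $y^+<1$. Expand $u(1)=0$ about $y^+$ and use $u(y^+),u'(y^+)>0$. This gives
\[
u''(y^+)\le\int_{y^+}^1\Big(\frac{1-t}{1-y^+}\Big)^2|u'''(t)|\,dt.
\]
By \eqref{hardy}, $\Psi(y)\bar u(y)\le c\Phi(y^+)u''(y^+)\le c\V$.

If $y^+>1$, then $\Phi(y)\le c\min_I\Phi$. Expanding $u(-1)=0$ about $y^-$ gives $u''(y^-)\le\int|u'''|$, and the same bound follows.

\medskip\noindent{\bf The remaining points if $a=0$.} Let $z_0$ be a point of $\supp g$ nearest to $0$. Apply Lemma~\ref{room} to a fixed closed neighborhood $J$ of $z_0$ on which $\varphi\ge\varphi(z_0)/2$. If $y\in\supp g$, then $\varphi\ge\varphi(y)/2$ between $y$ and $\xi$. So $\Phi\ge c\Phi(y)$ there, and
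\begin{equation}\label{top}
\Phi(y)|u^{(q-1)}(y)|\le\Phi(0)|u^{(q-1)}(\xi)|+c\V\le\eta_n\Gamma+c\V.
\end{equation}
This takes care of $y_*$. It also takes care of the points of type (II) when $q=2$, since for them $\Psi\bar u\le2\Phi|u'|$.

Finally, let $q=3$ and let $y$ be of type (II), say near $-1$. Then $\Psi\bar u\le2\Phi(|u''|+|u'|/\rho)$ at $y$, and the first term is covered by \eqref{top}. As $y\in\supp g$, we have $g((-1,0))>0$. Apply Lemma~\ref{room} to a fixed closed interval in $(-1,0)$ of positive measure. For large $n$ we have $y<\xi$, and
\[
|u'(y)|\le|u'(\xi)|+|u''(\xi)|+\int_y^\xi(1+t)|u'''(t)|\,dt.
\]
Since $r\ge2$, for $-1\le t\le0$ we have
\[
\Phi(t)\ge(n^2\rho(t))^2\phi(n^{-2})\ge(1+t)\,n^2\phi(n^{-2})\ge c(1+t)\,\Phi(y)/\rho(y).
\]
Use this with $t=0$ for the first two terms, and with general $t$ in the integral. We get $\Phi(y)|u'(y)|/\rho(y)\le c(\eta_n\Gamma+\V)$. This proves \eqref{sum}.
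\end{proof}

\section{Proof of Theorems \ref{main} and \ref{unif}}\label{dual}

By Lemmas~\ref{reg} and \ref{lower}, for a suitable $c$ the polynomial $B:=cZ^s\J_n[\Phi\rho^{-q}]$ satisfies $G+B\ge0$ and $0\le B\le c\Phi\rho^{-q}$. Put
\[
Y:=wG-(1-w)B.
\]
Then $G-Y=(1-w)(G+B)\ge0$, and $Y$ is divisible by $(1-x^2)^s$. Fix an integer $C_2\ge C_1$ such that $Y\in\Pi_N$, where $N:=C_2n$.

\medskip\noindent{\bf The dual inequality.} Let $u$ be $N$-positive. By Lemma~\ref{parts},
\[
\int uY=\int uw\,dg-(-1)^q\int(uw)^{(q)}E-\int u(1-w)B.
\]
By \eqref{w1}, $|(uw)^{(q)}|\le|u^{(q)}|+cU\theta\rho^{-q}$ and $|u|(1-w)B\le cU\theta\Phi\rho^{-q}$. Hence \eqref{P}, \eqref{w3} and Lemma~\ref{gain} give
\[
\int uY\ge\Big(\e-\frac cA-cA\eta_n\Big)\Gamma-cA\V.
\]
Choose $A=A(k,r)$ so that $c/A\le\e/2$. Then, for large $n$,
\begin{equation}\label{key}
\int uY\ge-C_3\int\Phi|u^{(q)}|\quad\text{for all $N$-positive }u.
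\end{equation}

\medskip\noindent{\bf Separation.} Let
\[
X:=\{R\in\Pi_{N+q}:R^{(j)}(\pm1)=0,\ 0\le j\le m\},
\]
with the norm $\|R/\Phi\|$. We claim that there is $R\in X$ with
\begin{equation}\label{R}
|R|\le C_3\Phi\quad\text{and}\quad Y+R^{(q)}\ge0\quad\text{on }I.
\end{equation}

Suppose not. Then the compact convex set $\{Y+R^{(q)}:R\in X,\ |R|\le C_3\Phi\}$ is strictly separated in $C(I)$ from the cone of nonnegative functions. So there is a measure $\mu\ge0$ on $I$ with
\begin{equation}\label{sep}
\int Y\,d\mu+C_3\|\lambda\|<0,
\end{equation}
where $\|\lambda\|$ is the norm of the functional $\lambda(R):=\int R^{(q)}\,d\mu$ on $X$.

The infimum of $\int\Phi|h|$, over all $h\in C^\infty(I)$ representing a given functional on $X$, defines a norm on $X^*$. Its dual norm is $\|R/\Phi\|$. Since $X$ is finite dimensional, this infimum is the usual norm on $X^*$. Thus, given $\delta>0$, there are $h\in C^\infty(I)$ with $\int\Phi|h|\le\|\lambda\|+\delta$, and numbers $c_{e,j}$, such that
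\begin{equation}\label{rep}
\int R^{(q)}\,d\mu=\int Rh+\sum_{e=\pm1}\sum_{j=0}^mc_{e,j}R^{(j)}(e),\quad R\in\Pi_{N+q}.
\end{equation}

Let $\Lambda(R)$, $R\in C^q$, be the right side of \eqref{rep} with the terms $j\ge q$ omitted. Then $\Lambda$ annihilates $\Pi_{q-1}$. By Peano's kernel theorem, $\Lambda(R)=\int R^{(q)}u$, where
\[
u(t)=\int_t^1\frac{(x-t)^{q-1}}{(q-1)!}h(x)\,dx+\sum_{j=0}^{\min\{m,q-1\}}c_{1,j}\frac{(1-t)^{q-1-j}}{(q-1-j)!}.
\]
So $u\in C^\infty(I)$, $|u^{(q)}|=|h|$ and $u(t)=O((1-t)^a)$. The symmetric formula for the same kernel gives $u(t)=O((1+t)^a)$.

If $T=R^{(q)}\in\Pi_N$ is divisible by $(1-x^2)^s$, then the omitted terms vanish, and $\int T\,d\mu=\int Tu$. Hence $u$ is $N$-positive. By \eqref{key},
\[
\int Y\,d\mu=\int uY\ge-C_3(\|\lambda\|+\delta).
\]
For small $\delta$ this contradicts \eqref{sep}. So \eqref{R} holds for some $R\in X$.

\medskip\noindent{\bf Conclusion.} We have $(P+R)^{(q)}\ge Y+R^{(q)}\ge0$ and $|f-P-R|\le c\Phi$. Also, $P+R$ interpolates $f$ and its first $m$ derivatives at $\pm1$, and its degree is at most $(C_2+q)n$. Replacing $n$ by $\lfloor n/(C_2+q)\rfloor$ changes $\Phi$ by a bounded factor. This proves Theorem~\ref{unif}, and gives $P_n\in\Pi_n\cap\qmon$ satisfying \eqref{cl} in Theorem~\ref{main}.

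By Theorem~\ref{known}(b), $|f^{(r)}-P_n^{(r)}|\le c\,\w_k(f^{(r)},n^{-2})$ on $S_n$. Since $m\ge r-1$, integrating $r$ times from the endpoint gives \eqref{new}. If $m=r$, then Theorem~\ref{known}(c) gives \eqref{end}. Finally, if $r\le q-2$ then $a\ge1$, so $\NN$ does not depend on $f$.\qed

\section{Proof of Theorem \ref{neg} and Corollary \ref{table}}

\begin{proof}[Proof of Theorem \ref{neg}]
Fix a nondecreasing $\zeta\in C^\infty[0,\infty)$ with $\zeta=0$ on $[0,1/2]$ and $\zeta(t)=(t-1)^2$ for $t\ge2$. Then $|\zeta(t)-(t-1)^2|\le1$ for all $t\ge0$. Put
\begin{gather*}
\delta_j:=n_j^{-2},\qquad \e_j:=\delta_j/j,\qquad b_j:=\delta_j^{k-1/2},\\
h_j(x):=b_j\,\zeta\Big(\frac{1+x}{\e_j}\Big),\qquad Q_j(x):=b_j\Big(\frac{1+x}{\e_j}-1\Big)^2.
\end{gather*}
We have $\|h_j\|\le cj^2\delta_j^{k-5/2}$ and $k\ge3$. So $n_j$, $j\ge2$, can be chosen inductively so large that
\[
\delta_j\le\e_{j-1}/2,\qquad \sum_{i<j}\|h_i^{(k)}\|\le\delta_j^{-1/2},\qquad \|h_j\|\le2^{-j}b_{j-1}.
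\]

The function $h:=\sum_jh_j$ is continuous and nondecreasing, and $h(-1)=0$. Let $f$ be its $r$-fold integral from $-1$. Then $f\in C^r\cap\qmon$ for $1\le q\le r+1$.

We have $\|h_j-Q_j\|\le b_j$ and $\sum_{i>j}\|h_i\|\le b_j$. The $h_i$ with $i<j$ vanish on $I_j:=[-1,-1+\delta_j]$. Since $k$th differences annihilate $Q_j$, it follows that
\begin{equation}\label{ex}
\w_k(h,\delta_j)\le cb_j,\qquad |h-Q_j|\le2b_j\quad\text{on }I_j.
\end{equation}

Let $P$ be as in the theorem, and put $Q:=P^{(r)}-Q_j$. By Theorem~\ref{known}(b) and \eqref{ex}, $|Q|\le c\kappa b_j$ and $|Q^{(k)}|\le c\kappa b_j\delta_j^{-k}$ on $I_j$. The inequality for intermediate derivatives gives $|Q'|\le c\kappa b_j/\delta_j=c\kappa b_j/(j\e_j)$ there. Hence, for $j\ge2c\kappa$,
\begin{equation}\label{slope}
P^{(r+1)}(x)\le-\frac{b_j}{2\e_j},\qquad 0\le1+x\le\e_j/2.
\end{equation}
This proves (a).

Since $f(x)=o((1+x)^r)$, the limit in (b) is infinite unless $P^{(i)}(-1)=0$ for all $i<r$. In that case it equals $|P^{(r)}(-1)|/(2^rr!)$. Taylor's formula and \eqref{slope} then give
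\[
0\le P^{(q)}\Big(-1+\frac{\e_j}2\Big)\le\frac{(\e_j/2)^{r-q}}{(r-q)!}\Big(P^{(r)}(-1)-\frac{b_j}{4(r-q+1)}\Big).
\]
So $P^{(r)}(-1)\ge cb_j$, and (b) follows from \eqref{ex}.

Suppose that $k\ge r+1$ and that $P$ satisfies \eqref{tg}. Choose $z_i\to-1$ with $\varphi(z_i)/n_j=\delta_i$. By \eqref{ex}, as $i\to\infty$,
\[
|f(z_i)-P(z_i)|=O(\delta_i^{r+k-1/2})=o(\varphi^{2r}(z_i)).
\]
This contradicts (b), and (c) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{table}]
The positive parts of (i) and (ii) are contained in Theorem~\ref{main}.

Outside $S_n$, \eqref{cl} implies \eqref{tg}. On $S_n$ put $\tau:=n\varphi(x)\le\sqrt2$, and use $\w_k(\cdot,\beta t)\le(1+\beta)^k\w_k(\cdot,t)$. The right side of \eqref{new} is at most $c\tau^{r-k}$ times that of \eqref{tg}. The right side of \eqref{end} is at most $c(\tau^r+\tau^{r+2-k})$ times that of \eqref{tg}. So Theorem~\ref{main} gives \eqref{tg} through \eqref{new} if $3\le k\le r$, and through \eqref{end} if $k\le2$ or $(q,r,k)=(3,1,3)$.

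We turn to the negative parts. Let $r<q$ and $r+k\ge q+2$. For $f\in C^{q-1}$,
\[
t^r\w_k(f^{(r)},t)\le ct^{q-1}\w_3(f^{(q-1)},t).
\]
So Theorem~\ref{neg}(a), applied to the pair $(q-1,3)$, shows that \eqref{cl} is invalid, and hence so is \eqref{tg}. If $r\ge q$ and $k\ge3$, then Theorem~\ref{neg}(b) excludes \eqref{end} together with \eqref{cl}. If also $k>r$, then Theorem~\ref{neg}(c) excludes \eqref{tg}.

It remains to exclude \eqref{tg} for $r=0$ and $k\ge3$. This is a $q$-monotone form of the known unconstrained obstruction (cf.\ \cite{GLSW,KLSH}). Let $t_1:=1/2$, $t_{j+1}:=t_j^4$ and
\[
f(x):=\sum_{j\ge1}t_j^{-2}(x-1+t_j)_+^3.
\]
Then $f\in\qmon$ for $q=1,2,3$. For $t=t_{j+1}$ we have
\[
f(1)-f(1-t)\ge jt,\qquad \w_3(f,\sqrt{2t})\le c\,(t^{3/2}t_j^{-2}+t)\le ct.
\]
If a polynomial $P$ satisfied \eqref{tg}, then $P(1)=f(1)$ and $|f(1-t)-P(1-t)|=O(t)$. This would give $jt=O(t)$ as $j\to\infty$, which is impossible.
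\end{proof}

\end{document}
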